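\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\newcommand{\DSA}{\mathsf{DSA}}
\newcommand{\DPDA}{\mathsf{DPDA}}
\newcommand{\DFA}{\mathsf{DFA}}
\newcommand{\NFA}{\mathsf{NFA}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Pop}{\mathrm{Pop}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\rw}{{\downarrow}}
\newcommand{\cf}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}

\title{On the Regularity Problem for Deterministic Stack Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stearns proved in 1967 that it is decidable whether a deterministic pushdown automaton accepts a regular language. Here the same is proved for one-way deterministic stack automata, which can also walk inside their stack while reading input. No restriction is placed on $\epsilon$-moves. The problem is solvable in exponential space. When the language is regular, it has a deterministic finite automaton of doubly exponential size, and such a size is already necessary for pushdown automata. Together with the regularity of store languages, this also decides regularity for deterministic $k$-flip pushdown automata, reversal-bounded queue automata, and Turing machines with a reversal-bounded worktape. By contrast, equivalence of deterministic stack automata is shown to have no primitive recursive algorithm.
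\end{abstract}

\begin{keyword}
Stack Automata \sep Regularity \sep Decidability \sep Store Languages \sep Determinism
\end{keyword}
\end{frontmatter}

\section{Introduction}

A stack automaton is a pushdown automaton whose head may also enter the stack and read it in both directions, although changes are made only at the top \cite{GGH}. Such machines accept languages like $\{w\$w \mid w\in\{a,b\}^*\}$ and $\{a^{n^2}\mid n\ge 1\}$. Nevertheless, the store language of a one-way stack automaton, which consists of the states and stack contents occurring in accepting computations, is regular \cite{BBK,IM}.

Ibarra and McQuillan \cite{IM} proved regularity of store languages for several further models, and used it to study deterministic machines. They obtained closure under right quotient with regular languages for seven deterministic models: stack automata, checking stack automata \cite{Greibach}, $k$-flip pushdown automata \cite{HK}, pushdown automata, one counter automata, reversal-bounded queue automata, and Turing machines with one-way input and a reversal-bounded worktape.

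The most basic question about the store of a given machine is whether it is needed at all. This is the \emph{regularity problem}: is the accepted language regular? It is undecidable for nondeterministic pushdown automata \cite{BPS}. For deterministic pushdown automata ($\DPDA$s), Stearns \cite{Stearns} showed that it is decidable, and Valiant \cite{Valiant} gave a doubly exponential time algorithm. Deterministic stack automata ($\DSA$s) date from the same year as Stearns' theorem, but no decision procedure appears to have been known for them, even in the case of a checking stack.

The following results are proved in this paper.
\begin{enumerate}
\item Regularity is decidable for one-way $\DSA$s, in exponential space (Proposition \ref{main}). Even for $\DPDA$s, the best earlier upper bound known to the author is Valiant's doubly exponential time.
\item If a $\DSA$ of size $n$ accepts a regular language, then an equivalent deterministic finite automaton ($\DFA$) needs at most $2^{2^{n^{O(1)}}}$ states (Corollary \ref{size}). This is optimal up to the polynomial in the top exponent.
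\item Regularity is decidable for all seven models listed above (Corollary \ref{seven}).
\item Equivalence of $\DSA$s has no primitive recursive algorithm (Proposition \ref{ack}).
\end{enumerate}

The plan of showing that long stack segments can be removed is due to Stearns, and comparing a stack with a heavily pumped copy of itself is close in spirit to Jan\v{c}ar's treatment of pushdown processes \cite{Jancar}. Those arguments concern a segment that is used once, when it is popped. A stack automaton can cross a segment any number of times, and the amount of input it reads depends on the length of the segment. Hence computations on a short and a long stack fall out of step at every crossing. The main new point is that, if the language is regular, then the head can be moved by whole periods along a long periodic segment without changing the accepted continuations (Lemma \ref{walk}). This brings the two computations back into step.

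\section{Notation}

Basic familiarity with automata is assumed. A \emph{quotient} of $L\subseteq\Sigma^*$ is a language $w^{-1}L=\{v\mid wv\in L\}$. The number of quotients of $L$ is finite exactly when $L$ is regular, and is then the number of states of its minimal $\DFA$. Binary relations on states are identified with Boolean matrices and are composed from left to right.

It is convenient to place the stack head between symbols, and to separate input operations from stack operations.

\begin{definition}
A $\DSA$ is a tuple $M=(Q,\Sigma,\Gamma,\delta,q_0,F)$, of size $n=|Q|+|\Sigma|+|\Gamma|$. A configuration is a pair $(q,\alpha\rw\beta)$ with $q\in Q$ and $\alpha,\beta\in\Gamma^*$. Its stack is $\alpha\beta$, with the top on the right, and $\rw$ is the head. The initial configuration is $(q_0,\rw)$. Each state $q$ is of exactly one of the following kinds, where $X\in\Gamma$:
\begin{itemize}
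\item reading: $(q,\alpha\rw\beta)\vdash(\delta(q,a),\alpha\rw\beta)$, consuming the next input letter $a\in\Sigma$;
\item down: $(q,\alpha X\rw\beta)\vdash(\delta(q,X),\alpha\rw X\beta)$;
\item up: $(q,\alpha\rw X\beta)\vdash(\delta(q,X),\alpha X\rw\beta)$, and $(q,\alpha\rw)\vdash(\delta(q,\top),\alpha\rw)$;
\item push: $(q,\alpha\rw)\vdash(q',\alpha X\rw)$, where $\delta(q)=(q',X)$;
\item pop: $(q,\alpha X\rw)\vdash(\delta(q,X),\alpha\rw)$.
\end{itemize}
All the values of $\delta$ used above are defined, and $F$ is a set of reading states. If no rule applies, the machine is stuck.
\end{definition}

Write $c\vdash^v c'$ if a computation from $c$ to $c'$ reads the word $v$. The \emph{residual} $\Res(c)$ is the set of $v$ such that $c\vdash^v c'$ for some $c'$ with state in $F$, and $L(M)=\Res(q_0,\rw)$. By determinism, and since final states are reading states,
\begin{equation}\label{quot}
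c\vdash^v c' \quad\text{implies}\quad \Res(c')=v^{-1}\Res(c).
\end{equation}
A configuration is \emph{reachable} if some computation from the initial configuration ends in it. Its residual is then a quotient of $L(M)$. Steps that do not read input are \emph{silent}. A configuration is \emph{dead} if the silent computation from it never arrives at a reading state, because it is infinite or gets stuck. Its residual is then empty.

A deterministic stack automaton as defined in \cite{IM} reads its input followed by an end-marker $\lhd$. If it accepts $L$, it can be converted in polynomial time to a machine of the above form accepting $L\lhd$. The new machine pushes a bottom marker, inspects the scanned symbol by moving over it and back, splits each transition into elementary steps, and enters a final state once the old machine has read $\lhd$ and accepted. As $L\lhd$ is regular exactly when $L$ is, nothing is lost.

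\section{Segments of the Stack}\label{sec:segments}

Fix a $\DSA$ $M$. In this section, $L(M)$ need not be regular.

\subsection{Types and Blocks}

The possible head positions are called \emph{gaps}. The head is \emph{inside} a segment $y\in\Gamma^+$ of the stack if it is strictly between the two ends of $y$. A \emph{passage} through $y$ is a computation that starts at an end of $y$, moves over the adjacent symbol of $y$, and stops as soon as the head is again at an end of $y$. No push or pop can occur during a passage, so it does not depend on the rest of the stack.

As with Shepherdson's tables for two-way automata \cite{Shep}, passages are summarized by relations. Let $U(y)$, $D(y)$, $B(y)$ and $T(y)$ contain the pairs of first and last states of those passages that, respectively, cross $y$ upward, cross $y$ downward, start and finish at the lower end, and start and finish at the upper end. Any input may be read. Let $I$ be the relation of reading steps. With $S=(I\cup T(y)\cup B(y'))^*$,
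\begin{equation}\label{comp}
\begin{aligned}
U(yy')&=U(y)\,S\,U(y'), &\qquad B(yy')&=B(y)\cup U(y)\,S\,D(y),\\
D(yy')&=D(y')\,S\,D(y), &\qquad T(yy')&=T(y')\cup D(y')\,S\,U(y').
\end{aligned}
\end{equation}

Three more relations are needed, for $x\in\Gamma^*$ and $y\in\Gamma^+$.
\begin{itemize}
\item $\Ret(x)$ contains $(p,q)$ if a computation from $(p,x\rw)$ begins with a down step and is in state $q$ when the head first returns to its starting gap.
\item $\Pop(x,y)$ contains $(p,q)$ if a computation leads from $(p,xy\rw)$ to $(q,x\rw)$, with the stack longer than $x$ until the last step.
\item $\Push(x,y)$ contains $(p,q)$ if a computation leads from $(p,x\rw)$ to $(q,xy\rw)$, with $x$ a prefix of the stack throughout.
\end{itemize}
A superscript $0$ denotes the version of a relation in which only silent computations are allowed. The formulas (\ref{comp}) hold for these versions with $I$ omitted.

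Put $r(x)=(\Ret(x),\Ret^0(x))$. The computations defining $\Pop(x,y)$, $\Pop^0(x,y)$ and $\Push(x,y)$ use $x$ only through excursions below its upper end. Thus these relations depend on $x$ only through $r(x)$. Likewise, $r(xy)$ is determined by $r(x)$ and the passage relations of $y$. Splitting a computation at the first, respectively the last, time that the stack has length $|xy|$ gives
\begin{equation}\label{comp2}
\Pop(x,yy')=\Pop(xy,y')\,\Pop(x,y),\qquad
\Push(x,yy')=\Push(x,y)\,\Push(xy,y'),
\end{equation}
and similarly for $\Pop^0$.

\begin{definition}
The type $\tau_x(y)$ of $y\in\Gamma^+$ over $x$ consists of $U(y)$, $D(y)$, $B(y)$, $T(y)$, $\Pop(x,y)$, the silent versions of these five relations, and $\Push(x,y)$. Suppose that $r(xy_0)=r(x)$ and $\tau_x(y_0y_0)=\tau_x(y_0)$. Then
\[E=\{y\in\Gamma^+\mid r(xy)=r(x),\ \tau_x(y)=\tau_x(y_0)\}\]
is called a family over $x$, and its members are called blocks.
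\end{definition}

By (\ref{comp}) and (\ref{comp2}), $E$ is closed under concatenation. It is also a family over every $x'$ with $r(x')=r(x)$, and in particular over $xy$ for each $y\in E$.

A \emph{frame} over $x$ is a configuration with a hole in its stack directly after the prefix $x$, and with the head on either side of the hole. Filling the hole of a frame $C$ with $y$ gives the configuration $C[y]$. For the next three lemmas, $E$ is a family over $x$, and $C$ is a frame over $x$.

\begin{lemma}\label{replace}
Let $y,y'\in E$.
\begin{enumerate}
\item Let $C'$ be a frame over $x$. If a computation leads from $C[y]$ to $C'[y]$ and keeps $xy$ as a prefix of the stack, then some computation leads from $C[y']$ to $C'[y']$. It can be chosen silent if the first one is silent.
\item $C[y]$ is reachable if and only if $C[y']$ is reachable.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, the computation consists of passages through $y$ and of steps that do not involve $y$. Replace each passage by a passage through $y'$ with the same ends and states, silent if the original is silent.

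For item 2, take a computation reaching $C[y]$. At the last time that its stack has length at most $|x|$, the configuration is some $(p,x\rw)$. Just after the last time that its stack is shorter than $xy$, the configuration is some $(q,xy\rw)$. Hence $(p,q)\in\Push(x,y)=\Push(x,y')$, and $(q,xy'\rw)$ is reachable. Item 1 applies to the rest of the computation.
\qed\end{proof}

\subsection{Locality}

Silent computations can travel arbitrarily far along the stack. However, they cannot stop in the middle of a product of blocks.

\begin{lemma}\label{silent}
Let $y_1,y_2,y_3,y,y'\in E$, $c=C[y_1yy_2y_3]$ and $c'=C[y_1y'y_2y_3]$. Then one of the following holds:
\begin{enumerate}
\item both $c$ and $c'$ are dead;
\item silent computations lead from $c$ and $c'$ to the same configuration;
\item silent computations lead from $c$ and $c'$ to $C'[y]$ and $C'[y']$, where $C'$ is a frame over $xy_1$ whose state is a reading state.
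\end{enumerate}
In particular, $c$ is dead if and only if $c'$ is dead.
\end{lemma}
\begin{proof}
By symmetry, assume that $c$ is not dead, and consider its silent computation.

Suppose first that the stack shrinks at some time to length $|xy_1yy_2|$. Just before the last symbol of $y_3$ is first popped, the configuration is some $(p,xy_1yy_2y_3\rw)$. By Lemma \ref{replace}, $c'$ silently reaches $(p,xy_1y'y_2y_3\rw)$. Since $y_3$ is then popped silently, a pair $(p,q)$ belongs to the relation $\Pop^0$ shared by all blocks. Both $y_1yy_2y_3$ and $y_1y'y_2y_3$ are blocks, so both computations reach $(q,x\rw)$. This is case 2.

Otherwise, $xy_1yy_2$ remains a prefix of the stack. Suppose that the reading state is reached with the head inside $y$. Consider the last earlier time that the head was not inside $y_1yy_2$. It was then at an end of this segment, say the lower end, in some state $p$. From there it crossed $y_1$ silently, so some $(p,q)$ is in $U^0(y_1)=U^0(y_1yy_2)$. By determinism, the head then crosses all of $y_1yy_2$, a contradiction. The upper end is symmetric, using $y_2$. Hence the last configuration has the form $C'[y]$, and Lemma \ref{replace} over $xy_1$ gives case 3.
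\qed\end{proof}

\begin{lemma}\label{local}
Let $y,y'\in E$, and let each of $u,u'$ be a product of at least $2m$ blocks. Then $\Res(C[uyu'])$ and $\Res(C[uy'u'])$ contain the same words of length less than $m$.
\end{lemma}
\begin{proof}
Use induction on $m$, for all $x$ and $C$ simultaneously. There is nothing to prove for $m=0$. For $m\ge1$, write $u=y_1u_1$ and $u'=u_2y_2y_3$ with blocks $y_1,y_2,y_3$, so that $u_1$ and $u_2$ are products of at least $2m-2$ blocks. Apply Lemma \ref{silent} with middle words $u_1yu_2$ and $u_1y'u_2$. In its first two cases the residuals are equal. In the third, the empty word is in both residuals or in neither. Reading a letter only changes the state of $C'$, after which the induction hypothesis applies over $xy_1$.
\qed\end{proof}

\subsection{Finding Blocks}

Ramsey's theorem shows that every long stack contains consecutive blocks. For a good bound, the following result of Jecker \cite{Jecker} is used: every sequence of $(k\,2^{4d^2})^{(d^2+d+2)/2}$ Boolean $d\times d$ matrices has $k$ consecutive non-empty factors whose products are all the same idempotent matrix.

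\begin{lemma}\label{ramsey}
There is a computable $H=2^{n^{O(1)}}$ with the following property. For all $x_0,w\in\Gamma^*$ with $|w|\ge H$, there is a factorization $w=w'y_1\cdots y_6w''$ in which $y_1,\ldots,y_6$ belong to one family over $x_0w'$.
\end{lemma}
\begin{proof}
For gaps $i<j$ of $w$, let $w_{ij}$ be the segment between them, and let $g(i,j)$ be the disjoint union of $B(w_{ij})$ and $B^0(w_{ij})$. This is a subset of a fixed set of at most $h=2n^2$ elements. By (\ref{comp}), it can only grow as $j$ increases.

Given a set $P$ of $2k^{h+1}$ gaps, let $\mu(P)$ be the largest size of $g(i,j)$ with $i,j\in P$. Split $P$ into $k$ consecutive parts of equal size. If some part has a smaller value of $\mu$, replace $P$ by that part and repeat. This happens at most $h$ times. At the end, the $s$th part contains gaps $i_s<j_s$ with $|g(i_s,j_s)|=\mu(P)$, for every $s$. Then $g(i_s,i_t)=g(i_s,j_s)$ whenever $s<t$. By the pigeonhole principle, at least $k/2^h$ of the gaps $i_s$ can be kept so that $g$ is constant on all pairs of them.

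Apply the mirror image of this selection to make $T$ and $T^0$ constant as well. Then use the pigeonhole principle once more, so that $r(x_0w_{0i})$ is the same at all remaining gaps $i$. For any $K$, this leaves $K$ gaps, provided that $|w|\ge(2K)^{n^{O(1)}}$.

For segments between these gaps, the relation $S$ in (\ref{comp}) is fixed. Therefore
\[y\mapsto\begin{pmatrix}U(y)S&U(y)\\0&0\end{pmatrix}\]
turns concatenation of adjacent segments into matrix multiplication, and its value determines $U(y)$. The same construction works for $U^0$, and after transposition for $D$ and $D^0$. By (\ref{comp2}), $\Push$ and the transposes of $\Pop$ and $\Pop^0$ are also multiplicative. Combine these seven matrices into one block diagonal matrix, of dimension at most $11n$.

For a suitable $K=2^{n^{O(1)}}$, Jecker's theorem gives consecutive segments $y_1,\ldots,y_6$ between the chosen gaps with the same idempotent matrix. Let $x$ be the part of $x_0w$ below $y_1$. Then $r(xy_i)=r(x)$ for each $i$, and $y_1,\ldots,y_6$ and $y_1y_2$ all have the same type over $x$. Finally, $\tau_x(y_1y_1)=\tau_x(y_1y_2)=\tau_x(y_1)$.
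\qed\end{proof}

\section{Shortening the Stack}\label{sec:short}

Throughout this section, $L(M)$ is regular and $E$ is a family over $x$. Choose $R\ge1$ such that any two distinct quotients of $L(M)$ differ on a word of length less than $R$, and put $N=4R+1$. Lemmas \ref{replace} and \ref{local} give the following, for every $b\in E$ and every frame $C$ over $x$:
\begin{equation}\label{stable}
\text{if $C[b]$ is reachable, then $\Res(C[b^i])$ is the same for all $i\ge N$.}
\end{equation}
No bound on $R$ is known at this point. The goal is a statement that does not mention it.

First, the head is moved along a long periodic segment. Fix $b\in E$, $z\in\Gamma^*$ and $m\ge2N+1$, and write
\[\cf{q,i}=(q,\;xb^i\rw b^{m-i}z),\qquad 0\le i\le m.\]
Call a state $q$ \emph{inner} if $(q,xb\rw bz)$ is reachable. By Lemma \ref{replace}, used once on each side of the head, this is equivalent to the reachability of $(q,xy\rw y'z)$, for any choice of $y,y'\in E$.

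\begin{lemma}\label{walk}
Let $p$ be inner.
\begin{enumerate}
\item If $(p,q)\in D(b)$, then $q$ is inner and $\Res\cf{q,0}=\Res\cf{q,1}$. If $(p,q)\in U(b)$, then $q$ is inner and $\Res\cf{q,m-1}=\Res\cf{q,m}$.
\item $\Res\cf{p,i}$ is the same for all $i$ with $0<i<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{stable}), one copy of $b$ can be inserted below the head, and then one can be deleted above it. So $\Res\cf{p,N}=\Res\cf{p,N+1}$. If $(p,q)\in D(b)=D(b^N)$, take a downward passage through $b^N$ from $p$ to $q$, reading a word $v$. Then
\[\cf{p,N}\vdash^v\cf{q,0}\quad\text{and}\quad\cf{p,N+1}\vdash^v\cf{q,1}.\]
Thus $q$ is inner, and (\ref{quot}) gives $\Res\cf{q,0}=\Res\cf{q,1}$. The upward case is symmetric, starting from $\cf{p,m-N-1}$ and $\cf{p,m-N}$.

For item 2, let $0<i<m-1$, and run $M$ on an arbitrary word $v$ from the reachable configurations $\cf{p,i}$ and $\cf{p,i+1}$. While both heads are inside $b^m$, the computations make the same steps, with the heads $|b|$ symbols apart. If this lasts throughout, then both accept $v$ or neither does.

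Otherwise, after reading the same prefix of $v$, they are in $\cf{q,0}$ and $\cf{q,1}$, or in $\cf{q,m-1}$ and $\cf{q,m}$, for some $q$. In the first case, the lower head has just completed a downward passage through the lowest copy of $b$, starting from a reachable configuration $\cf{p',1}$. So $p'$ is inner, and the two current residuals are equal by item 1. The second case is symmetric. Again, both computations accept $v$ or neither does.
\qed\end{proof}

Next, a long power is compared with a single copy. Here the machine may also pop the segment.

\begin{lemma}\label{pump}
Let $b_1,b_2,y\in E$, $b=b_1b_2$, and $m\ge2N+1$. If $C$ is a frame over $x$ and $C[by]$ is reachable, then $\Res(C[by])=\Res(C[b^my])$.
\end{lemma}
\begin{proof}
Call a configuration \emph{framed} if it is reachable and has the form $K[b]$ for a frame $K$ over $x$. For such a configuration, put $\Lambda(K[b])=\Res(K[b^m])$. It must be shown that $\Res(c)=\Lambda(c)$ for $c=C[by]$.

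\medskip\noindent\emph{Claim 1.} If $d\vdash^v d'$, both configurations are framed, and $xb$ remains a prefix of the stack, then $\Lambda(d')=v^{-1}\Lambda(d)$.

It is enough to consider a single step not involving $b$, or a single passage through $b$. A step of the first kind, or a passage that returns to its starting end, can be performed unchanged with $b^m$ in place of $b$. Then (\ref{quot}) applies.

Consider instead a downward passage ending in $d'=(q,x\rw bz)$, and use the notation of Lemma \ref{walk} for this $z$. Performed from the upper end of $b^m$, the same passage leads to $\cf{q,m-1}$. Hence $v^{-1}\Lambda(d)=\Res\cf{q,m-1}$. The original passage ends with a downward passage through $b_1$, which starts in a reachable configuration $(p,xb_1\rw b_2z)$. So $p$ is inner and $(p,q)\in D(b_1)=D(b)$. By Lemma \ref{walk},
\[\Res\cf{q,m-1}=\Res\cf{q,1}=\Res\cf{q,0}=\Lambda(d').\]
An upward passage is handled symmetrically, using $b_2$. This proves the claim.

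\medskip\noindent\emph{Claim 2.} If $(p,xby\rw)$ is reachable and $(p,q)\in\Pop(xb,y)$, then $d=(q,xb\rw)$ satisfies $\Res(d)=\Lambda(d)$.

The configuration $e=(p,xb^N\rw)$ is reachable by Lemma \ref{replace}, so it is framed. By (\ref{stable}),
\[\Lambda(e)=\Res(p,xb^{m+N-1}\rw)=\Res(e).\]
Since $\Pop(xb,y)=\Pop(xb,b^{N-1})$, there is a computation $e\vdash^u d$ that keeps $xb$ as a prefix. Claim 1 and (\ref{quot}) give $\Lambda(d)=u^{-1}\Lambda(e)=u^{-1}\Res(e)=\Res(d)$. This proves the claim.

\medskip
Now let $v$ be any word, and consider the maximal computation from $c$ on input $v$. By Claim 1 and (\ref{quot}), it suffices to find in it a framed configuration $d$, reached while $xb$ is still a prefix, such that the unread part $v'$ of $v$ lies in both or neither of $\Res(d)$ and $\Lambda(d)$.

If the stack ever shrinks to length $|xb|$, let $d$ be the configuration at the first such time. Then Claim 2 applies, with $p$ the state just before the last symbol of $y$ is first popped. Otherwise $xb$ remains a prefix throughout, and there are two cases.
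\begin{itemize}
\item There is a last framed configuration $d=K[b]$. The rest of the computation is empty, or keeps the head inside $b$. The maximal computation from $K[b^m]$ on $v'$ then consists of the same steps, so it accepts exactly when the one from $d$ does.
\item There are infinitely many framed configurations. From one of them, $d=K[b]$, the computation is infinite and silent. Replacing passages as in Lemma \ref{replace} gives an infinite silent computation from $K[b^m]$. Hence $\Res(d)=\Lambda(d)=\emptyset$.
\end{itemize}
In every case, $v\in\Res(c)$ if and only if $v\in\Lambda(c)$.
\qed\end{proof}

The required statement can now be given. For any $\DSA$, a \emph{cut} is the replacement of a configuration $C[y_1y_2y_3y_4y_5y_6]$ by $C[y_1y_2y_4y_5y_6]$, where, for some $x$, $C$ is a frame over $x$ and $y_1,\ldots,y_6$ belong to one family over $x$. By Lemmas \ref{replace} and \ref{silent}, cuts and their inverses preserve reachability and deadness.

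\begin{proposition}\label{cut}
If $L(M)$ is regular, then a cut does not change the residual of a reachable configuration.
\end{proposition}
\begin{proof}
Put $b=y_1y_2$, $b'=y_4y_5$ and $m=2N+1$, and let $s\in\{y_3,\epsilon\}$. All configurations below are reachable by Lemma \ref{replace}. Applying Lemma \ref{pump} over $x$, and then over $xb^ms$, gives
\[\Res(C[b\,s\,b'y_6])=\Res(C[b^ms\,b'y_6])=\Res(C[b^ms\,(b')^my_6]).\]
Apply Lemma \ref{local} to the last configuration, with $u=b^{m-1}$, $u'=(b')^{m-1}y_6$, and middle block $bsb'$. The residuals for the two choices of $s$ contain the same words of length less than $R$. Both are quotients of $L(M)$, so they are equal.
\qed\end{proof}

\begin{corollary}\label{size}
If a $\DSA$ of size $n$ accepts a regular language, then this language is accepted by a $\DFA$ with $2^{2^{n^{O(1)}}}$ states.
\end{corollary}
\begin{proof}
By Lemma \ref{ramsey}, a cut applies to $(q,\alpha\rw\beta)$ whenever $|\alpha|\ge H$ or $|\beta|\ge H$. So reachable configurations have at most $n(n+1)^{2H}$ distinct residuals. Every non-empty quotient of the language is one of them.
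\qed\end{proof}

Meyer and Fischer \cite{MF} gave $\DPDA$s of size polynomial in $m$, accepting regular languages that require $2^{2^m}$ states. Thus two exponentials are necessary even if the head never enters the stack.

\section{Deciding Regularity}

Let $M$ again be an arbitrary $\DSA$. Call $(q,\alpha\rw\beta)$ \emph{short} if $|\alpha|\le H$ and $|\beta|\le H$. Define a nondeterministic finite automaton $A_M$ with $\epsilon$-transitions. Its states are the short configurations and one more state $\bot$, and it starts in $(q_0,\rw)$. It has the following transitions:
\begin{itemize}
\item the steps of $M$ between short configurations;
\item $\epsilon$-transitions in both directions between short configurations related by a cut;
\item an $\epsilon$-transition from each dead short configuration to $\bot$, and a loop at $\bot$ on every letter.
\end{itemize}
The \emph{accepting} states are the configurations whose state is in $F$. The \emph{rejecting} states are $\bot$ and the configurations whose state is a reading state outside $F$. A \emph{conflict} is a word that leads in $A_M$ both to an accepting state and to a rejecting state.

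\begin{lemma}\label{conflict}
$L(M)$ is regular if and only if $A_M$ has no conflict. In that case, $L(A_M)=L(M)$.
\end{lemma}
\begin{proof}
Suppose that $L=L(M)$ is regular. By (\ref{quot}), Lemma \ref{replace} and Proposition \ref{cut}, every configuration that $A_M$ reaches on a word $w$ is reachable in $M$ and has residual $w^{-1}L$. Also, $A_M$ reaches $\bot$ on $w$ only if $w^{-1}L=\emptyset$. So there is no conflict.

For the converse and the last assertion, it is enough to show, for arbitrary $M$, that each $w\in L(M)$ leads to an accepting state, and each $w\notin L(M)$ leads to a rejecting state. This is done by assigning a short representative to every configuration.

Let $\sigma(x_0,w)=w$ if $|w|<H$. If $|w|=H$, fix a factorization from Lemma \ref{ramsey}, and let $\sigma(x_0,w)$ be $w$ with $y_3$ deleted. Define words of length less than $H$ by
\[
\lambda(\epsilon)=\epsilon,\quad \lambda(\alpha X)=\sigma(\epsilon,\lambda(\alpha)X),\qquad
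\rho(\alpha,\epsilon)=\epsilon,\quad \rho(\alpha,X\beta)=\sigma(\alpha,X\rho(\alpha X,\beta)).
\]
The representative of $c=(q,\alpha\rw\beta)$ is $\bar c=(q,\lambda(\alpha)\rw\rho(\alpha,\beta))$. It arises from $c$ by a sequence of cuts, first in $\beta$ from the top down, and then in $\alpha$ from the bottom up. In particular, $\bar c$ is dead if $c$ is dead. Moreover, $r(\lambda(\alpha))=r(\alpha)$, so the deletions defining $\rho$ are still cuts when $\lambda(\alpha)$ replaces $\alpha$.

Each step $c\vdash c'$ is matched by a path of $A_M$ from $\bar c$ to $\bar{c'}$ reading the same input. For a down step from $(q,\alpha X\rw\beta)$, the path is
\[
\begin{aligned}
(q,\lambda(\alpha X)\rw\rho(\alpha X,\beta))
&\to(q,\lambda(\alpha)X\rw\rho(\alpha X,\beta))\\
&\to(q',\lambda(\alpha)\rw X\rho(\alpha X,\beta))
\to(q',\lambda(\alpha)\rw\rho(\alpha,X\beta)).
\end{aligned}
\]
The first move is an inverse cut or is trivial, the second is the step of $M$, and the third is a cut or is trivial. An up step over a symbol passes through the same stack words in reverse order. For the remaining steps, note that $\rho(\alpha,\beta)$ is empty exactly when $\beta$ is empty. A push is matched by the push followed by at most one cut, and a pop by at most one inverse cut followed by the pop. Steps that only change the state are matched directly.

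On input $w$, the machine $M$ either reads all of $w$ and arrives at a reading state, or reaches a dead configuration after a prefix of $w$. In the first case, $A_M$ follows it to the same reading state. In the second, $A_M$ follows it and moves to $\bot$.
\qed\end{proof}

The main result follows.

\begin{proposition}\label{main}
It is decidable in exponential space whether a one-way deterministic stack automaton accepts a regular language. If it does, an equivalent $\DFA$ can be constructed.
\end{proposition}
\begin{proof}
A state of $A_M$ can be stored in exponential space. It will be shown that its transitions can be tested in exponential space.

Let $\Loop(x)$ be the relation of computations from $(p,x\rw)$ to $(q,x\rw)$ that keep $x$ as a prefix. Let $J$ be the relation of up steps taken at the top, and let $P_X$ and $P'_X$ be the relations of steps that push and pop $X$. The relations $\Loop(x)$ form the least solution of
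\[\Loop(x)=\Big(I\cup J\cup\Ret(x)\cup\bigcup_{X\in\Gamma}P_X\,\Loop(xX)\,P'_X\Big)^*.\]
They depend only on $\Ret(x)$, which has at most $2^{n^2}$ values, so they can be computed in exponential time. Also,
\[\Pop(x,X)=\Loop(xX)\,P'_X,\qquad \Push(x,X)=\Loop(x)\,P_X\,\Loop(xX).\]
The silent versions are computed in the same way. With (\ref{comp}) and (\ref{comp2}), this gives the type of any segment of a short configuration. Cuts are then recognized by trying all factorizations.

Deadness is tested by simulation. Suppose that a silent computation increases the stack length by more than $n2^{n^2}$. For each intermediate length, consider the last configuration of that length so far. Two of these are $(p,x\rw)$ and $(p,xy\rw)$ with $\Ret^0(x)=\Ret^0(xy)$. The computation between them keeps $x$ as a prefix, and therefore repeats forever. If no such growth occurs, the simulation stays within exponential space, and a step counter detects a loop.

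A conflict can now be found nondeterministically, by guessing it letter by letter along with two runs of $A_M$. The bound follows from Savitch's theorem and Lemma \ref{conflict}. If there is no conflict, determinizing $A_M$ gives the $\DFA$.
\qed\end{proof}

\section{Applications to Other Machine Models}

In this section, store languages are used to transfer Proposition \ref{main} to machines that rearrange or rewrite their store. The following facts from \cite[Section 3.1]{IM} are needed. The store language of a one-way nondeterministic $k$-flip pushdown automaton is regular, as is that of a nondeterministic Turing machine with a one-way read-only input and one reversal-bounded worktape. The proofs of both facts construct a finite automaton.

\begin{proposition}\label{phases}
Given $k$ and a one-way deterministic machine $M$ whose store is a $k$-flip pushdown, a $k$-reversal-bounded worktape, or a $k$-reversal-bounded queue, it is decidable whether $L(M)$ is regular.
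\end{proposition}
\begin{proof}
A reversal-bounded queue can be simulated deterministically on a reversal-bounded worktape \cite{IM}, so only the first two stores are considered. As in Section 2, separate the reading steps from the store operations, and let final states be reading states. Then residuals satisfy (\ref{quot}).

Divide computations into phases $0,\ldots,\ell$, recorded in the state, and let $M$ block instead of exceeding its bound. For a pushdown, each flip starts a new phase. For a worktape, the head moves in only one direction during a phase, and a new phase is started by a step that only changes the state. Write configurations as words, as in the store language, and define
\[
I_j=\{c\mid c\text{ is reachable and in phase }j\},\qquad
K_j=\{c\#v\mid c\in I_j,\ v\in\Res(c)\}.
\]

Each $I_j$ is effectively regular, as is seen by making all states final and taking the store language. For a fixed word $v$, the set $\{c\in I_j\mid v\in\Res(c)\}$ is also regular. Indeed, as in the quotient construction of \cite{IM}, let a nondeterministic machine simulate $M$, pass through a marked copy of its state at a guessed moment in phase $j$, and then simulate $M$ on $v$ using its finite control. The required set is obtained from the words of its store language that have a marked state.

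It follows that $L(M)$ is regular if and only if all the $K_j$ are regular. In one direction, $L(M)$ is a quotient of $K_0$. In the other, the residual of $c\in I_j$ is one of finitely many quotients of $L(M)$, and it is determined by which of finitely many words it contains. So $K_j$ is a finite union of languages $L_1\#L_2$ with $L_1$ and $L_2$ regular.

Given a $\DFA$ $A$ for $K_{j+1}$, a $\DSA$ for $K_j$ can be constructed; for $j=\ell$, no $\DFA$ is needed. The $\DSA$ copies $c$ to its stack, checks that $c\in I_j$, and simulates phase $j$. If $M$ enters phase $j+1$ in a configuration $c'$, then the $\DSA$ silently computes the state of $A$ after reading $c'\#$, and simulates $A$ on the remaining input. The simulation and the computation of this state are done as follows.
\begin{itemize}
\item For a pushdown, the stack is used as the pushdown during phase $j$. The flipped contents in $c'$ are read by walking down from the top.
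\item For a worktape, the stack head follows the worktape head over the stored copy of $c$, with blanks supplied beyond its ends. During phase $j$, a cell that has been left is not visited again. So the finite control need only hold the current symbol, and the transformation of the states of $A$ induced by the rewritten part behind the head, with outer blanks omitted. The part ahead of the head is unchanged, and is scanned when the phase ends.
\end{itemize}

Now apply Proposition \ref{main} to $K_\ell,K_{\ell-1},\ldots,K_0$ in turn. At each stage, either $K_j$ is found to be non-regular, and then so is $L(M)$, or a $\DFA$ is obtained for the next stage.
\qed\end{proof}

Checking stack automata, pushdown automata and one counter automata are special cases of stack automata. Hence every model in the right quotient result of \cite{IM} is covered.

\begin{corollary}\label{seven}
Regularity is decidable for the one-way deterministic versions of stack automata, checking stack automata, $k$-flip pushdown automata, pushdown automata, one counter automata, reversal-bounded queue automata, and Turing machines with a reversal-bounded worktape.
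\end{corollary}

\section{A Lower Bound for Equivalence}

Equivalence is decidable for $\DPDA$s \cite{Sen}, and was recently shown to be undecidable for safe recursion schemes of order four \cite{XS}. The regularity test above does not use an equivalence test for $\DSA$s. The next result shows that such a test would be far more expensive.

A \emph{reset counter system} is a finite automaton whose transitions increment, decrement or reset one of several counters, all initially zero. A path is \emph{legal} if it never decrements a counter that is zero. Schnoebelen \cite{Schnoebelen} proved that no primitive recursive algorithm decides whether a target state is reachable by a legal path. The reduction below is modelled on the one for polynomial automata in \cite{BDSW}, where a product vanishes at the first illegal decrement.

\begin{proposition}\label{ack}
No primitive recursive algorithm decides whether two one-way $\DSA$s accept the same language.
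\end{proposition}
\begin{proof}
Given a reset counter system, construct $\DSA$s $M_1$ and $M_2$ as follows. Each first reads and pushes a path $t_1\cdots t_m$ from the initial state to the target, followed on the input by a separator. Then $M_i$ enters mode $i$. From that point the machines have the same rules.

In mode $i\in\{1,2\}$, with stack $t_1\cdots t_j$ and $j\ge1$, the machine pops $t_j$. If $t_j$ is not a decrement, the mode is kept. Otherwise, let $e_1$ and $e_2$ be the numbers of increments and decrements of that counter in $t_1\cdots t_{j-1}$ since its last reset, or since the beginning if there is none. The machine reads a word $a^sb$, and tests whether $s=e_i$ by walking down the stack. It returns to the top, and enters mode 1 if the test succeeded and mode 2 otherwise. When the whole path has been popped, it accepts the empty continuation in mode 1, and nothing in mode 2.

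Fix the path, and let $L_{j,i}$ be the residual in mode $i$ with stack $t_1\cdots t_j$. Then $L_{0,1}\ne L_{0,2}$. If $t_j$ is not a decrement, then $L_{j,i}=L_{j-1,i}$. If it is, then
\[L_{j,i}=a^{e_i}b\,L_{j-1,1}\ \cup\ \bigcup_{s\ne e_i}a^sb\,L_{j-1,2},\]
so $L_{j,1}\ne L_{j,2}$ if and only if both $e_1\ne e_2$ and $L_{j-1,1}\ne L_{j-1,2}$.

Thus $L_{m,1}\ne L_{m,2}$ exactly when $e_1\ne e_2$ at every decrement. Up to the first illegal decrement, $e_1-e_2$ is the value of the counter, so this condition says that the path is legal. Hence $L(M_1)\ne L(M_2)$ if and only if the target is reachable by a legal path.
\qed\end{proof}

\section{Conclusions and Future Directions}

Stearns' theorem has been extended to deterministic stack automata, with a doubly exponential bound on the size of an equivalent finite automaton. Regular store languages then give decidability for several other deterministic models, one phase at a time.

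Several questions are not answered here. First, the exact complexity of regularity for $\DSA$s remains open. It is hard for exponential time, because emptiness of stack automata is \cite{Engelfriet}: let the input name the transitions to be taken, and append a fixed non-regular deterministic context-free language. Second, Proposition \ref{ack} is only a lower bound, and does not settle whether equivalence of $\DSA$s is decidable.

Finally, the argument does not cover higher levels of the pushdown hierarchy. There a silent computation can make unboundedly many copies of a segment, and Lemma \ref{silent} fails. Already at the second level, regularity includes ultimate periodicity of morphic words \cite{Durand}. Deterministic pushdown automata with reversal-bounded counters, whose store languages need not be regular, are another natural case to consider.

\end{document}
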